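\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}

\newtheorem*{mainthm}{Main theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarkintro}{Remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bM}{\mathbb M}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hcan}{H^r_{\mathrm{can}}}

\title{The exact radius of overconvergence of partial canonical subgroups}
\author{Claude}
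\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pilloni and Stroh showed that the partial canonical subgroup of rank $p^r$ extends to some strict neighbourhood of the tube of the $r$-th $p$-rank stratum of a Siegel variety of genus $g$. We attach to each point a polygon, computed from its Hasse--Witt matrix. For every prime $p$ and every $r<g$, we show that the subgroup extends to the whole locus where this polygon has a vertex at $r$. This criterion is the best possible, and it gives the exact radius of overconvergence.
\end{abstract}

\maketitle

Fix integers $1\le r<g$, a prime $p$, possibly $2$, and an integer $n\ge3$ prime to $p$. Let $X$ be a toroidal compactification over $\Z_p$ of the Siegel variety of genus $g$ and principal level $n$, and let $G$ be its semi-abelian scheme \cite[ch.~IV]{FC}. Write $X^r$ and $X^{\le r}$ for the loci in the special fibre where the multiplicative part of $G[p]$ has rank $p^r$, respectively at most $p^r$. Over the tube $]X^r[$, this multiplicative part lifts to a subgroup $\Hcan$ of $G[p]$. The main theorem of Pilloni and Stroh \cite{PS} extends $\Hcan$ to a strict neighbourhood of $]X^r[$ in $]X^{\le r}[$, but gives no information on the size of that neighbourhood. We determine how far the extension goes.

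The distance to the strata is measured as follows. For a $g\times g$ matrix $A$ in characteristic $p$, write $A^{(p)}=(A_{il}^p)$. The \emph{stable rank} of $A$ is the rank of $AA^{(p)}\cdots A^{(p^{g-1})}$. Let $I_j\subset\F_p[A_{il}]$ be the ideal of all polynomials which vanish on the matrices over $\overline\F_p$ of stable rank $<j$. Normalise valuations by $v(p)=1$. A point $x$ of the analytic space $X^{\rm an}$ has a Hasse--Witt matrix $A_x$, namely the matrix of the $p$-th power map on the Lie algebra of $G_x$ modulo $p$. Put
$$h_j(x)=\min_{f\in I_j}v(f(A_x))\in[0,1].$$
Then $0=h_0\le h_1\le\dots\le h_g$, and $h_g$ is the truncated valuation of the Hasse invariant. Moreover
$$]X^{\le r}[\;=\{h_{r+1}>0\},\qquad ]X^r[\;=\{h_r=0<h_{r+1}\}.$$
The \emph{polygon} of a sequence $(a_0,\dots,a_g)$ is the lower convex hull of the points $(p^{g-j},a_j)$. We call $j$ a \emph{vertex} if the $j$-th point is extremal. The polygon of $(h_j(x))$ is the \emph{Hasse polygon} of $x$. It has a vertex at $r$ exactly on the open set
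$$U_r=\Big\{\ \max_{0\le i<r}\ \frac{h_r-h_i}{p^{g-i}-p^{g-r}}\ <\ \min_{r<j\le g}\ \frac{h_j-h_r}{p^{g-r}-p^{g-j}}\ \Big\}.$$

\begin{mainthm}
{\rm(i)} The set $U_r$ is a strict neighbourhood of $]X^r[$ in $]X^{\le r}[$. The group $\Hcan$ extends to a totally isotropic subgroup of $G[p]$, finite and flat of rank $p^r$ over $U_r$.

{\rm(ii)} Let $0=\eta_0\le\eta_1\le\dots\le\eta_g\le1$ be rational numbers with $\eta_{r+1}>0$, whose polygon has no vertex at $r$. Then the locus $\{h_1=\eta_1,\dots,h_g=\eta_g\}$ is not empty. Over it, $G[p]$ has no finite flat subgroup of rank $p^r$, even after extension of scalars to $\Cp$.
\end{mainthm}

For given $h_r$ and $h_{r+1}$, the least favourable sequence is $(0,\dots,0,h_r,h_{r+1},\dots,h_{r+1})$. Substituting it in the definition of $U_r$ gives the radius of overconvergence.

\begin{maincor}
The partial canonical subgroup of rank $p^r$ exists on the strict neighbourhood
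$$h_r\;<\;\frac{p^{g-r}(p-1)}{p^{g-r+1}-1}\;h_{r+1}.$$
If rational numbers $0<\eta'\le\eta''\le1$ violate this inequality, then $G[p]$ has no finite flat subgroup of rank $p^r$ over $\{h_r=\eta',\ h_{r+1}=\eta''\}$.
\end{maincor}

\begin{remarkintro}
Part (ii) says that $U_r$ is maximal among the domains of $]X^{\le r}[$ defined by conditions on the $h_j$. We do not claim maximality among all open sets. The strata carry the equations that come from the Hasse--Witt matrix, and we do not claim that these generate radical ideals on $X$. As in \cite{PS}, only the $p$-torsion is considered.
\end{remarkintro}

For $r=g$ one has the usual canonical subgroup. It was constructed by Katz and Lubin \cite{Ka} for elliptic curves. Explicit bounds in any dimension are due to Abbes--Mokrane \cite{AM}, Andreatta--Gasbarri \cite{AG} and Fargues \cite{Fa3}, among others, and Hattori \cite{Ha} reached the Katz--Lubin bound $h_g<p/(p+1)$. We recover that bound in Remark~\ref{unpol}. Goren--Kassaei \cite{GK} and Nath \cite{Na} treat other Shimura varieties, around the ordinary or $\mu$-ordinary locus. For one-dimensional formal groups, Lubin \cite{Lu} obtains canonical subgroups of every rank from the Newton polygon of multiplication by $p$; see also \cite[\S7.1]{Fa1}. Our criterion is an analogue of his in dimension $g$. The Harder--Narasimhan filtration \cite{Fa2} also produces subgroups of intermediate rank, but we know of no earlier explicit bound for $r<g$ in terms of equations of the strata. We follow Hattori in using $\varphi$-modules, and Fargues in describing the subgroup by the Hodge--Tate map.

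Here is the plan of the proof. Dieudonn\'e theory attaches to a point a lattice $\fM$ with a Frobenius $\varphi$, over a valuation ring of characteristic $p$. The fixed vectors of $\varphi$ span a second lattice. Let $t_1\le t_2\le\cdots$ be the relative position of the two. If $t_{r+1}>pt_r$, the first $r$ directions are rational over $\F_p$ and define a subgroup. The main task is to detect this inequality on the Hasse--Witt matrix, which is only known modulo $p$. In Section~1 we construct explicit elements of $I_j$, and we show by a maximum principle that they compute the Hasse polygon. In Section~2 we use their homogeneity to compare that polygon with the $t_i$. In Section~3 we glue the subgroups, and we prove (ii) by bounding from below the Galois orbits of torsion points in an explicit family.

\section{The Hasse polygon of a $p$-linear endomorphism}

\subsection{Generalised Hasse invariants}
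A \emph{$\varphi$-module} over an $\F_p$-algebra $S$ is a finite free module $M$ with a $p$-linear endomorphism $\varphi$. Its matrix is defined by $\varphi e_l=\sum_iA_{il}e_i$, and a change of basis replaces $A$ by $Y^{-1}AY^{(p)}$. The ideals $I_j$ are stable under this action. So if $M$ has rank $g$, they define ideals
$$S=I_0(M)\supset I_1(M)\supset\dots\supset I_g(M)=(\det A)\supset I_{g+1}(M)=0.$$

\begin{lemma}\label{cyclic}
Suppose that $e,\varphi e,\dots,\varphi^{g-1}e$ is a basis of $M$, and write $\varphi^ge=\sum_{i=1}^gc_i\varphi^{g-i}e$. Then $I_j(M)=(c_j,\dots,c_g)$ for $1\le j\le g$.
\end{lemma}

\begin{proof}
We may take the $c_i$ to be indeterminates. The stable rank is $<j$ on the linear space $c_j=\dots=c_g=0$, which gives one inclusion. Over a field, the ranks of the iterates of $\varphi$ decrease strictly until they stabilise. Hence the minors of size $j$ of $\varphi^{g-j+1}$ lie in $I_j$. The nonzero coordinates of $\varphi^{g-j+1}(e\wedge\dots\wedge\varphi^{j-1}e)$ are $\pm c_j,\dots,\pm c_g$, which gives the other inclusion.
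\end{proof}

The algebra $\mathcal U(M)=\mathrm{Sym}(M)/(w^p-\varphi w:w\in M)$ is free of rank $p^g$ over $S$. Put
$$d_j=(p-1)p^{g-j}.$$
For $1\le j\le g$ and $w_1,\dots,w_j\in M$, define $\Ha_j(w_1,\dots,w_j)$ to be $(-1)^j$ times the coefficient of $Z^{p^{g-j}}$ in
$$\mathrm{Norm}_{\mathcal U(M)/S}\big(1+Z(w_1\cdots w_j)^{p-1}\big).$$
This is a polynomial in $A$ and the $w_b$, homogeneous of degree $d_j$ in each $w_b$. Raising the norm to the $p$-th power gives
\begin{equation}\label{frob}
\Ha_j(\varphi w_1,\dots,\varphi w_j)=\Ha_j(w_1,\dots,w_j)^p .
\end{equation}
Given $q_1,\dots,q_m\in M$ and indeterminates $y_{bl}$, we expand
$$\Ha_j\Big(\sum_ly_{1l}q_l,\dots,\sum_ly_{jl}q_l\Big)=\sum_\nu \Ha_{j,\nu}(q_1,\dots,q_m)\,y^\nu .$$
We write $\nu_l=\sum_b\nu_{bl}$, so that $\sum_l\nu_l=jd_j$.

\begin{lemma}\label{ha}
{\rm(i)} Suppose that $S$ is an algebraically closed field and that $M$ has stable rank $\le j$. Let $x_1,\dots,x_j$ span the $\F_p$-space of linear forms $x$ such that $x(\varphi w)=x(w)^p$ for all $w$. Then
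$$\Ha_j(w_1,\dots,w_j)=\det(x_a(w_b))^{d_j}.$$

{\rm(ii)} For any $S$, the element $\Ha_{j,\nu}(q_1,\dots,q_m)$ lies in $I_j(M)$. It lies in $I_{j+1}(M)$ if $\nu_l>d_j$ for some $l$.
\end{lemma}

\begin{proof}
Let $\rho$ be the stable rank. The forms $x$ are the $p^\rho$ points of the group scheme $\mathrm{Spec}\,\mathcal U(M)$, and each has multiplicity $p^{g-\rho}$. The norm above is therefore
$$\prod_{c\in\F_p^j}(1+Z\psi(c))^{p^{g-j}},\qquad\text{where}\quad\psi(c)=\prod_b\Big(\sum_ac_ax_a(w_b)\Big)^{p-1}.$$
The sum $\sum_c\psi(c)$ is $(-1)^j$ times the coefficient of $(c_1\cdots c_j)^{p-1}$ in $\psi$. That coefficient is the scalar by which the matrix $(x_a(w_b))$ acts on the top degree part of $S[c_1,\dots,c_j]/(c_1^p,\dots,c_j^p)$. It is thus a character of $\mathrm{GL}_j$, and diagonal matrices show that it is $\det^{p-1}$. (This identity is Glynn's \cite{Gl}.) This proves (i).

The determinant in (i) vanishes if $\rho<j$. For $w_b=\sum_ly_{bl}q_l$ and fixed $l$, it has degree at most one in $(y_{1l},\dots,y_{jl})$. Since $I_j$ and $I_{j+1}$ are radical, (ii) follows in the universal case, hence always.
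\end{proof}

We will need these invariants for a matrix of the form $RL^{(p)}$ when only $LR$ is known. Let $m\ge g$. Grade the ring of polynomials in an $m\times m$ matrix $\Phi$ by $\Z^m=\bigoplus\Z\epsilon_l$, giving $\Phi_{il}$ the degree $p\epsilon_l-\epsilon_i$.

\begin{lemma}\label{psi}
There are polynomials $\Psi_{j,\nu}\in\F_p[\Phi_{il}]$, homogeneous of degree $p\sum_l\nu_l\epsilon_l$, with the following properties.

{\rm(i)} Let $L$ be an $m\times g$ matrix, and $R$ a $g\times m$ matrix with columns $R_l$. In the $\varphi$-module with matrix $RL^{(p)}$, we have $\Ha_{j,\nu}(R_1,\dots,R_m)=\Psi_{j,\nu}(LR)$.

{\rm(ii)} Let $\Psi_j$ be the polynomial attached to $y^\nu=(y_{11}\cdots y_{jj})^{d_j}$, so that $\Psi_j(LR)=\Ha_j(R_1,\dots,R_j)$. If $\Phi_{il}=0$ for $l\le j<i$, then $\Psi_j(\Phi)=(\det\Phi')^{p^{g-j+1}}$, where $\Phi'$ is the upper left block of size $j$.
\end{lemma}

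\begin{proof}
The substitution $(L,R)\mapsto(LY,Y^{-1}R)$, for $Y\in\mathrm{GL}_g$, is a change of basis in the $\varphi$-module. So it fixes $\Ha_{j,\nu}(R_1,\dots,R_m)$. By the first fundamental theorem of invariant theory, valid in every characteristic \cite{DP}, the invariants of this action are the polynomials in the entries of $LR$. This gives a polynomial satisfying (i). For $\lambda$ diagonal, the substitution $(L,R)\mapsto(\lambda^{-1}L,R\lambda^{(p)})$ fixes $RL^{(p)}$ and multiplies $\Ha_{j,\nu}$ by $\prod\lambda_l^{p\nu_l}$. We may therefore keep only the homogeneous component of the stated degree.

For (ii), consider the sum of the last $m-j$ coordinates of the degree. It is zero for $\Psi_j$ and for the entries of $\Phi'$, and it is positive for $\Phi_{il}$ when $l>j$. So on the matrices in question, $\Psi_j$ depends only on $\Phi'$. We compute it with $L=\binom{1_g}{0}$ and $R=\left(\begin{smallmatrix}\Phi'&0\\0&0\end{smallmatrix}\right)$, where $\Phi'$ is invertible over $\overline\F_p$. The matrix $x=(x_a(e_b))_{a,b\le j}$ of Lemma~\ref{ha} is invertible and satisfies $x^{(p)}=x\Phi'$. Hence $\Ha_j(e_1,\dots,e_j)=(\det\Phi')^{p^{g-j}}$. As $R_b=\varphi e_b$, we conclude by \eqref{frob}.
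\end{proof}

\subsection{Exponents}\label{exponents}
Let $F$ be a complete algebraically closed valued field of characteristic $p$, with value group $\R$, valuation ring $\cO$ and residue field $k$. Choose a homomorphism $s\mapsto\varpi^s$ from $\R$ to $F^\times$ with $v(\varpi^s)=s$.

Let $M$ be a $\varphi$-module of rank $m$ over $\cO$ with nonzero determinant. The space $T=(M\otimes F)^{\varphi=1}$ is an $\F_p$-form of $M\otimes F$. The lattice $M_0=T\otimes\cO$ contains $M$, because the orbits of $\varphi$ in $M$ are bounded. Choose a basis $(f_i)$ of $M_0$ and numbers $0\le t_1\le\dots\le t_m$ such that the $e_i=\varpi^{t_i}f_i$ form a basis of $M$. We call the $t_i$ the \emph{exponents} of $M$, and $(e_i)$ an \emph{adapted basis}. Put $\tau_j=t_1+\dots+t_j$. In the basis $(e_i)$, the matrix of $\varphi$ is
\begin{equation}\label{adapted}
\Phi_{il}=\varpi^{pt_l-t_i}B_{il},\qquad B\in\mathrm{GL}_m(\cO).
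\end{equation}

We say that $M$ has a \emph{gap} at $j$ if $t_{j+1}>pt_j$. In that case $B_{il}$ vanishes in $k$ for $l\le j<i$, since $\Phi$ is integral. The images of $f_1,\dots,f_j$ then span a $\varphi$-stable subspace of $T\otimes k$. This subspace is $T_j\otimes k$ for a unique subspace $T_j\subset T$ of dimension $j$.

\begin{lemma}\label{weights}
Let $m\ge g$ and let $\Phi$ be as in \eqref{adapted}. If $\nu_l\le d_j$ for all $l$, then $v(\Psi_{j,\nu}(\Phi))\ge pd_j\tau_j$. If $j=m$, or if $M$ has a gap at $j$, then $v(\Psi_j(\Phi))=pd_j\tau_j$.
\end{lemma}

\begin{proof}
By homogeneity, $\Psi_{j,\nu}(\Phi)=\varpi^{p\sum\nu_lt_l}\Psi_{j,\nu}(B)$. This gives the inequality. In the second case $\Psi_j(B)$ is a unit, by Lemma~\ref{psi}(ii) applied over $k$.
\end{proof}

The \emph{slope} of a sequence $(a_j)$ between $i<j$ will mean $(a_j-a_i)/(p^{g-i}-p^{g-j})$. The slope of $(d_j\tau_j)$ between $j-1$ and $j$ is $\tau_j-p\tau_{j-1}$, and
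\begin{equation}\label{convex}
(\tau_{j+1}-p\tau_j)-(\tau_j-p\tau_{j-1})=t_{j+1}-pt_j .
\end{equation}
In particular, $M$ has a gap at every interior vertex of the polygon of $(d_j\tau_j)$.

\subsection{A maximum principle}
For $t\in\R_{\ge0}^g$, not necessarily ordered, let $\tau_j(t)$ be the sum of the $j$ smallest coordinates. Consider the polydisc
$$D_t=\{A\in\mathrm M_g(\cO): v(A_{il})\ge\max(0,pt_l-t_i)\ \text{for all } i,l\}.$$

\begin{proposition}\label{maximum}
Let $t,t'\in\R_{\ge0}^g$. Suppose that $t'_{i+1}\ge pt'_i$ for all $i<g$, and that $\tau_i(t)\ge\tau_i(t')$ for all $i$, with equality for $i=g$. Then $v(I_j(A))\ge d_j\tau_j(t')$ for all $A\in D_t$ and all $j\le g$.
\end{proposition}

\begin{proof}
The minimum valuation of a polynomial on $D_t$ is its Gauss valuation. Finitely many polynomials attain their minima at a common point. Hence $\mu(t)=\min_{A\in D_t}v(I_j(A))$ is attained, and $\mu$ is continuous and symmetric in $t$.

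\emph{The case $t=t'$.} Choose $A\in D_t$ which minimises the valuations of $I_j$, of $\det A$ and of $\det(e_1,\varphi e_1,\dots,\varphi^{g-1}e_1)$. The polydisc contains $\mathrm{diag}(\varpi^{(p-1)t_i})$. So $A$ has the form \eqref{adapted}, and its exponents are the $t_i$. The polydisc also contains the shift $e_1\mapsto e_2\mapsto\dots\mapsto e_g\mapsto0$. So Lemma~\ref{cyclic} applies with $e=e_1$.

Evaluation at $e_1$ identifies the dual of $T$ with the space of roots of $Z^{p^g}-\sum c_iZ^{p^{g-i}}$. Choose a basis $x_1,\dots,x_g$ of this space compatible with its filtration by valuation, with valuations $\alpha_1\le\dots\le\alpha_g$. Thus every element of $x_a+\sum_{b>a}\F_px_b$ has valuation $\alpha_a$. The inclusion $M\subset M_0$ has matrix $(x_a^{p^{l-1}})$. By Moore's determinant formula, its leading minor of size $i$ is, up to sign, the product over $a\le i$ of the elements of $x_a+\sum_{a<b\le i}\F_px_b$. Therefore $\tau_i\le\sum_{a\le i}p^{i-a}\alpha_a$. The Newton polygon of the polynomial now gives
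$$v(c_i)\ge\sum_{a\le i}(p^{g-a+1}-p^{g-a})\alpha_a\ge d_i\tau_i .$$
The sequence $(d_i\tau_i)$ is nondecreasing by \eqref{convex}. Hence $\mu(t)\ge d_j\tau_j(t)$.

\emph{The general case.} Fix $t'$, and let $\Omega$ be the compact set of all $t$ allowed in the statement. Among the points of $\Omega$ where $\mu$ is minimal, choose one where $\sum t_i^2$ is maximal, and order its coordinates increasingly. By the first case, it is enough to prove that $t_{i+1}\ge pt_i$ for all $i$.

Call $i$ \emph{tight} if $\tau_i(t)=\tau_i(t')$. If $0<i<g$ is tight, then $t_{i+1}\ge t'_{i+1}\ge pt'_i\ge pt_i$. One of these inequalities is strict if $i-1$ or $i+1$ is not tight. Suppose now that $t_{i_0+1}<pt_{i_0}$ for some $i_0$. Let $a<i_0<b$ be the nearest tight indices, and put $J=\{a+1,\dots,b\}$. Then $t_{a+1}>0$. Also $t_{a+1}>pt_a$ if $a>0$, and $t_{b+1}>pt_b$ if $b<g$. So whenever $t_i=pt_l$, the indices $i$ and $l$ are both in $J$ or both outside $J$.

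Take $A\in D_t$ and $f\in I_j$ with $v(f(A))=\mu(t)$. Give $e_l$ the degree $t_l$. On $\bigoplus_{l\in J}ke_l$, the $p$-linear operator
$$e_l\longmapsto\sum_{i\,:\,t_i=pt_l}\overline A_{il}\,e_i$$
multiplies degrees by $p$, so it has a homogeneous Jordan basis. A homogeneous change of basis over $\cO$ preserves $D_t$ and $I_j(A)$. After changing $A$ and $f$, we may thus assume that $J$ is partitioned into chains $e_l\mapsto e_{l'}\mapsto\dots\mapsto0$ for this operator. There are at least two chains, because $t_{i_0+1}<pt_{i_0}$. So there is a nonzero $s\in\Z^g$, supported on $J$, with $\sum s_l=0$ and with $s_{l'}=ps_l$ whenever $l'$ follows $l$ in a chain. For $z\in F^\times$ put
$$A(z)_{il}=\begin{cases}z^{ps_l-s_i}A_{il}&\text{if } t_i\le pt_l,\\ A_{il}&\text{otherwise.}\end{cases}$$
When $t_i=pt_l$, either $s_i=ps_l$ or $v(A_{il})>0$. It follows that $A(z)\in D_{t+\varepsilon s}$ if $\varepsilon=v(z)$ is close to $0$, of either sign. For such $\varepsilon$ we also have $t+\varepsilon s\in\Omega$, since only the $\tau_i$ with $a<i<b$ move.

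Write $f(A(z))=\sum\gamma_Nz^N$, a Laurent polynomial. Setting $z=1$ shows that $v(\gamma_N)\le\mu(t)$ for some $N$. Taking the Gauss valuation on the circle $v(z)=\varepsilon$ then gives
$$\mu(t+\varepsilon s)\le\mu(t)+N\varepsilon$$
for all small $\varepsilon$. By minimality $N=0$, and all the points $t+\varepsilon s$ minimise $\mu$. This contradicts the choice of $t$, since $\sum t_i^2$ is strictly convex.
\end{proof}

\begin{corollary}\label{vertices}
{\rm(i)} Let $M$ be a $\varphi$-module of rank $g$ over $\cO$ with nonzero determinant. Then $(v(I_j(M)))$ and $(d_j\tau_j)$ have the same polygon.

{\rm(ii)} Let $Q$ be a $\varphi$-module of rank $g$ over $\cO/\varpi$, and put $h_j=v(I_j(Q))\in[0,1]$. Let $j>0$ be a vertex of the polygon of $(h_j)$ with $h_j<1$. Then $v(\Ha_j(w_1,\dots,w_j))=h_j$ for some $w_1,\dots,w_j\in Q$.
\end{corollary}

\begin{proof}
By \eqref{convex}, the ordinates of the polygon of $(d_j\tau_j)$ are the numbers $d_j\tau_j(t')$, for some $t'$ as in Proposition~\ref{maximum}. By \eqref{adapted} and that proposition, the points given by $v(I_j(M))$ lie on or above this polygon. At a vertex $j>0$, use \eqref{frob} and Lemma~\ref{weights}, with $m=g$, $L=1$ and $R=\Phi$. They give $v(\Ha_j(e_1,\dots,e_j))=d_j\tau_j$ in an adapted basis. This element lies in $I_j(M)$, which proves (i).

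For (ii), lift $Q$ to such an $M$. Then $v(I_i(M))\ge h_i$ for all $i$, with equality for $i=j$. So $j$ is also a vertex for $M$, and the previous computation applies.
\end{proof}

The Hasse polygon can therefore be computed from the polynomials $\Ha_j$, without knowing generators of the ideals $I_j$.

\section{The Hasse polygon of a $p$-divisible group}

\subsection{Reminders}\label{dieudonne}
Let $K$ be a perfectoid field containing $\Cp$. Fix $\varpi\in\Cp^\flat$ with $\varpi^\sharp=p$, so that $\cO_{K^\flat}/\varpi=\cO_K/p$, and put $\xi=[\varpi]-p$. For a $p$-divisible group $\cG$ over $\cO_K$, let $\bM(\cG)$ be the prismatic Dieudonn\'e module of the Cartier dual $\cG^D$, evaluated on $(W(\cO_{K^\flat}),\xi)$. We use the following facts, valid for all $p$ (\cite[\S4]{AL}; see also \cite{La} for $p\ge3$).

\begin{itemize}
\item[(a)] The functor $\bM$ is an exact equivalence onto the category of finite free $W(\cO_{K^\flat})$-modules with a semilinear map $\varphi$ whose linearisation has cokernel killed by $\xi$. It commutes with extension of $K$, and sends $\mu_{p^\infty}$ to the unit object.
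\item[(b)] It is compatible with Cartier duality. Principal polarisations correspond to perfect alternating forms with $\langle\varphi x,\varphi y\rangle=\xi\,\varphi\langle x,y\rangle$.
\item[(c)] The module $\varphi^*\bM(\cG)\otimes A_{\rm cris}$ is the crystalline Dieudonn\'e module of $\cG^D$ modulo $p$. The Hodge filtration is the kernel of $\varphi^*\bM/\xi\to\bM/\xi$, and the quotient by it is $\Lie\,\cG$.
\end{itemize}

Put $\fM=\bM(\cG)/p$. It is a $\varphi$-module over $\cO_{K^\flat}$, and its rank $m$ is the height of $\cG$. Let $Q\subset\fM/\varpi$ be the submodule spanned by the image of $\varphi$. By (c), $Q$ is functorially isomorphic to $\Lie(\cG)/p$ with its $p$-th power map.

Suppose that $K=C$ is algebraically closed. Applying (a) to $\mathrm{Hom}(\cG,\mu_{p^\infty})$ identifies the characters $\chi\in\cG^D[p](C)$ with the linear forms on $\fM$ which commute with $\varphi$. So subgroups of $\cG[p](C)$ correspond to subspaces of $T=(\fM\otimes C^\flat)^{\varphi=1}$. The differential of $\chi$ modulo $p$ is its Hodge--Tate image $\HT(\chi)\in\omega_\cG/p$. By functoriality, $\HT(\chi)$ is the restriction of $\chi$ to $Q$.

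\subsection{Comparison with the exponents}
Let $\cG$ be of dimension $g$ over $\cO_C$. We enlarge $C$ so that its value group is $\R$, and apply \S\ref{exponents} with $F=C^\flat$. Let $t_1\le\dots\le t_m$ be the exponents of $\fM$, and put
$$h_j=v(I_j(Q))\in[0,1],\qquad N_j=pd_j\tau_j .$$
Thus $h_{g+1}=1$. If $0<j<g$ is a vertex of the Hasse polygon, the slope which follows it is positive, so $h_j<h_{j+1}$.

\begin{proposition}\label{compare}
Let $1\le j\le g$.

{\rm(i)} If $j$ is a vertex of the Hasse polygon and $h_j<1$, then $h_j\ge N_j$.

{\rm(ii)} If $\fM$ has a gap at $j$, then $h_j\le N_j$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the matrix of $\fM$ in an adapted basis, and choose a basis of $Q$. Then $\Phi\equiv LR$ modulo $\varpi$. Here $L$ is the inclusion of $Q$, and the columns $R_l=\varphi e_l$ of $R$ generate $Q$. The matrix of $\varphi$ on $Q$ is $RL^{(p)}$. By Lemma~\ref{psi},
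$$\Ha_{j,\nu}(R_1,\dots,R_m)\equiv\Psi_{j,\nu}(\Phi)\pmod\varpi .$$
Assertion (ii) now follows from Lemmas \ref{ha}(ii) and \ref{weights}.

For (i), take $w_1,\dots,w_j$ as in Corollary~\ref{vertices}(ii), and write them as combinations of the $R_l$. Some $\Ha_{j,\nu}(R_1,\dots,R_m)$ then has valuation at most $h_j$. It is not in $I_{j+1}(Q)$, because $h_j<h_{j+1}$. By Lemma~\ref{ha}(ii), all the $\nu_l$ are at most $d_j$. Lemma~\ref{weights} gives $h_j\ge N_j$.
\end{proof}

\subsection{The polarised case}
Let $x\in X(\cO_C)$, and let $\cG$ be the $p$-divisible group of the $p$-adic completion of $G_x$. This completion is an extension of a principally polarised abelian scheme by a torus \cite[th.~IV.5.7]{FC}. The group $\cG[p]$ is the finite part of $G_x[p]$.

\begin{proposition}\label{pointwise}
Suppose that $x\in U_r$. There is a unique subgroup $H_x\subset\cG[p](C)$ of order $p^r$ with the following property. For all $\chi_1,\dots,\chi_r\in\cG^D[p](C)$, we have
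\begin{equation}\label{ht}
v\big(\HT(\chi_1)\wedge\dots\wedge\HT(\chi_r)\big)\ \ge\ h_r/d_r,
\end{equation}
with equality if and only if the $\chi_a$ restrict to a basis of the dual of $H_x$. This subgroup is totally isotropic, and it contains the multiplicative part of $\cG[p]$.
\end{proposition}

\begin{proof}
Let $s$ be the rank of the torus. We have $s<g$, since $h_g>0$. The module of the torus is spanned by fixed vectors. So the exponents of $\fM$ are $s$ zeros, followed by the exponents of the module $\fM'$ of the abelian part. We may take for $f_1,\dots,f_s$ a basis of the module of the torus, and for the other $f_i$ lifts of the corresponding vectors for $\fM'$.

The form $(\ ,\ )=\varpi^{1/(p-1)}\langle\ ,\ \rangle$ on $\fM'\otimes C^\flat$ commutes with $\varphi$. On the fixed vectors it is the Weil pairing, up to a nonzero scalar. For this form $\fM'_0$ is self-dual, and the dual of $\fM'$ is $\varpi^{-1/(p-1)}\fM'$. The exponents of $\fM'$ are therefore symmetric under $t\mapsto\frac1{p-1}-t$. In particular
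\begin{equation}\label{sym}
t_g+t_{g+1}=\frac1{p-1}.
\end{equation}

Let $P$ be the polygon of $(N_0,\dots,N_{g-1},\min(1,N_g))$. We claim that $r$ is a vertex of $P$. By Proposition~\ref{compare}(i), the Hasse polygon lies on or above $P$. At an interior vertex $j$ of $P$ there is a gap, by \eqref{convex}, so $h_j\le N_j$. The two polygons thus agree from the index $0$ to the last vertex $a<g$ of $P$. This proves the claim if $a=g-1$. If $h_g\le N_g$, the two polygons agree everywhere, and the claim holds again.

It remains to exclude the case where $a\le g-2$ and $N_g<h_g\le1$. In that case $P$ is affine and nonnegative on $[1,p^2]$. Hence $N_{g-1}\ge\frac p{p+1}N_g$, and
$$p(p-1)t_g=N_g-\frac{N_{g-1}}p\le\frac p{p+1}N_g<\frac p{p+1}.$$
By \eqref{sym} this gives $t_{g+1}>pt_g$. Then $h_g\le N_g$ by Proposition~\ref{compare}(ii), a contradiction.

So $\fM$ has a gap at $r$, and $h_r=N_r$. Thus $p\tau_r=h_r/d_r<1$. Let $H_x$ be the subgroup which corresponds to $T_r$. The module $Q$ is generated by the $\varphi e_l$, and
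$$\chi_a(\varphi e_l)=\varpi^{pt_l}\chi_a(f_l)^p .$$
Every minor of size $r$ of this matrix has valuation $>p\tau_r$, except possibly the minor on the first $r$ columns. That one has valuation $\ge p\tau_r$, with equality exactly when the $\chi_a$ are independent on $T_r$. This proves the property, which clearly determines $H_x$.

The fixed vectors coming from the multiplicative part lie in $\fM$. The image of $\fM$ in $T\otimes k$ lies in $T_r\otimes k$, because $t_{r+1}>0$. So $H_x$ contains the multiplicative part. Finally, for $s<i,l\le r$, the valuation of $(f_i,f_l)$ is at least $\frac1{p-1}-t_i-t_l$. This is positive by \eqref{sym}, since $t_r<t_g$. Hence $H_x$ is totally isotropic.
\end{proof}

\begin{remark}\label{unpol}
Let $\cG$ be any $p$-divisible group over $\cO_C$ of dimension $g$ and height $>g$. Add the point $(1/p,1)$ to its Hasse polygon, with index $g+1$. The minors of size $g+1$ of $\Phi$ are divisible by $\varpi$, so $N_{g+1}=(p-1)\tau_{g+1}\ge1$. By Proposition~\ref{compare} and \eqref{convex}, the extended polygon is then the polygon of $(N_0,\dots,N_g,1)$. So each of its vertices $r$ with $1\le r\le g$ gives a subgroup of order $p^r$ characterised by \eqref{ht}. This is Lubin's criterion in arbitrary dimension. For $r=g$ it applies whenever $h_g<p/(p+1)$. The role of the polarisation in Proposition~\ref{pointwise} is to make the extra point unnecessary for $r<g$.
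\end{remark}

\section{The domain of existence of partial canonical subgroups}

\subsection{Statement of the main theorem}
We regard $X^{\rm an}$ as a Berkovich space. Its open subsets and open coverings give admissible open subsets and admissible coverings of the rigid variety. The functions $h_j$ are continuous, so $U_r$ is open. It contains $\{h_r=0<h_{r+1}\}$ and is contained in $\{h_{r+1}>0\}$. The open sets $U_r$ and $\{h_r>0\}$ therefore cover $]X^{\le r}[$, which says that $U_r$ is a strict neighbourhood of $]X^r[$. The main theorem now follows from a more precise statement.

\begin{theorem}\label{main}
{\rm(i)} There is a subgroup of $G[p]$, finite and flat over $U_r$, whose geometric fibres are the groups $H_x$ of Proposition~\ref{pointwise}. It is totally isotropic, and it equals $\Hcan$ over $]X^r[$.

{\rm(ii)} Let $\eta$ be as in part {\rm(ii)} of the main theorem. There are a complete extension $K$ of $\Cp$ and a point $x\in X(\cO_K)$ of good reduction such that $h_j(x)=\eta_j$ for all $j$, and such that $G_x[p]$ has no $K$-rational subgroup of order $p^r$.
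\end{theorem}

The next two subsections prove (i) and (ii).

\subsection{Proof of existence}
By \eqref{ht}, the groups $H_x$ are compatible with extensions and automorphisms of $C$. They therefore define a subset $H$ of the \'etale space $G[p]^{\rm an}$ over $U_r$. We must show that $H$ is open, closed, and finite over $U_r$.

The group $G[p]$ is quasi-finite, flat and separated over $X$. Over the henselisation of $X$ at a point of the special fibre, its finite part is an open and closed finite flat subgroup $\Gamma$. This subgroup spreads out to an affine \'etale neighbourhood $\mathrm{Spec}\,S$. The generic fibres of the $p$-adic completions of finitely many such neighbourhoods form a quasi-compact \'etale covering of the rigid variety. By descent, we may work on one of them. We may also pass to a finite \'etale cover $V$ over which $\Gamma$ and $\Gamma^D$ are constant.

Let $x$ be a geometric point of $V$ above $U_r$. The group $\Gamma_x$ is open and closed in $\cG[p]$. A character which is trivial on $\Gamma_x$ has zero Hodge--Tate image, so it is trivial on $H_x$ by \eqref{ht}. Hence $H_x\subset\Gamma_x(C)$, and \eqref{ht} holds for the characters of $\Gamma_x$.

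Each section $\chi$ of $\Gamma^D$ over $V$ is defined over the ring $S'$ of power-bounded functions on $V$. So $\HT(\chi)$ is an element of $\omega_G\otimes S'/p$. Both sides of \eqref{ht} are therefore continuous in $x$, the left side being truncated at $1$. Let $H'$ be a subgroup of order $p^r$ of the constant group $\Gamma$. We have $H_x=H'$ if and only if \eqref{ht} is strict for every family $(\chi_a)$ which is linearly dependent on $H'$. This is an open condition. So $x\mapsto H_x$ is locally constant, as required.

The remaining assertions of (i) follow from Proposition~\ref{pointwise}. \qed

\subsection{Proof of optimality}
Let $f$ be the largest index with $\eta_f=0$. Let $a<r<b$ be consecutive vertices of the polygon of $\eta$. Since $f$ is a vertex and $f\le r$, we have $f\le a$.

Take indeterminates $z_1,\dots,z_g$ and $s_1,\dots,s_{g-1}$ over $\overline\F_p$, and let $\kappa_0$ be the field they generate. Let $k_0$ be a separable closure of $\overline\F_p(z_1,\dots,z_f,s_1,\dots,s_{g-1})$. Put
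$$\kappa=k_0(z_{f+1},\dots,z_g),\qquad E=\kappa\,\widehat\otimes_{\overline\F_p}\,\Cp^\flat,$$
where $\kappa$ is trivially valued. The extension $\kappa/\kappa_0$ is separable and algebraic. The ring $E$ is a complete valued field with residue field $\kappa$. Let $K$ be the untilt over $\Cp$ of the completed perfection of $E$. The fields $K$ and $E$ have the same absolute Galois group.

Put $c_j=\varpi^{\eta_j}z_j$, and $c_0=z_0=-1$. Let $\bM$ be the free $W(\cO_{K^\flat})$-module with symplectic basis $e_0,\dots,e_{g-1},e'_0,\dots,e'_{g-1}$, where $\langle e_l,e'_l\rangle=1$. Define $\varphi$ by the following formulas, in which $1\le l<g$:
\begin{align*}
\varphi e_{l-1}&=e_l, & \varphi e_{g-1}&=\textstyle\sum_{j=1}^g[c_j]e_{g-j}-\xi e'_0,\\
\varphi e'_{l-1}&=[s_l]e_l-[c_{g-l}]e_0+\xi e'_l, & \varphi e'_{g-1}&=e_0 .
\end{align*}
This family is in the spirit of Oort's deformations with $a$-number one \cite{Oo} and of the symplectic additive polynomials of \cite{El}. The image of $\varphi$ is spanned by the $e_l$ and the $\xi e'_l$. One checks on the basis that $\langle\varphi x,\varphi y\rangle=\xi\varphi\langle x,y\rangle$. By \S\ref{dieudonne}, $\bM$ comes from a principally polarised $p$-divisible group $\cG$ over $\cO_K$. Its module $Q$ has basis $e_0,\dots,e_{g-1}$, and Lemma~\ref{cyclic} gives $h_j=\eta_j$.

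\begin{lemma}\label{algebraic}
The polarised group $\cG$ is the $p$-divisible group of a point $x\in X(\cO_K)$ of good reduction.
\end{lemma}

\begin{proof}
Let $k_1\subset\cO_{K^\flat}$ be the perfection of $k_0$; it is algebraically closed. Let $\Phi$ be the matrix of $\bM$. Let $\Phi_0$ be the matrix over $W(k_1)$ obtained by replacing $\xi$ by $-p$, and $[c_j]$ by $0$ for $j>f$. Then $p\Phi_0^{-1}$ is integral, and $\Phi\equiv\Phi_0$ modulo $[\varpi^{\eta_{f+1}}]$. Put
$$Y_i=\varphi(\Phi)\cdots\varphi^i(\Phi)\,\big(\varphi(\Phi_0)\cdots\varphi^i(\Phi_0)\big)^{-1}.$$
The difference $Y_i-Y_{i-1}$ is $p^{-i}[\varpi^{\eta_{f+1}}]^{p^i}$ times an integral matrix. So the $Y_i$ converge to a matrix $Y$ over $A_{\rm cris}[1/p]$, and $Y\varphi(\Phi_0)=\varphi(\Phi)\varphi(Y)$. The matrix $Y$ is a symplectic similitude whose factor is the unit $\prod_{i\ge1}(1-[\varpi]^{p^i}/p)$.

Over $\cO_K/p$, the crystalline Dieudonn\'e functor is fully faithful up to isogeny \cite[Theorem~A]{SW}. Hence $\cG$ modulo $p$, with its polarisation, is isogenous to a polarised group defined over $k_1$. Over $k_1$, polarised isocrystals are classified by their Newton polygons \cite{Ko}, and every symmetric Newton polygon comes from a principally polarised abelian variety \cite{Oo}. So there are such a variety $A_0$ over $k_1$ and a quasi-isogeny $\rho$ from $A_0[p^\infty]$ to $\cG$ over $\cO_K/p$ which respects the polarisations.

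Choose a level $n$ structure on $A_0$, and an integer $N$ such that $p^N\rho$ is an isogeny. The quotient of $A_0\otimes\cO_K/p$ by the kernel of $p^N\rho$ has $p$-divisible group $\cG$ modulo $p$. Transporting the polarisation and the level structure along $\rho$ makes this quotient a point of the Siegel variety. By the Serre--Tate theorem, $\cG$ determines compatible lifts of this point to the rings $\cO_K/p^i$, hence a point over $\cO_K$.
\end{proof}

By \S\ref{dieudonne}, the Galois module $\cG^D[p](\overline K)$ is the space of linear forms $\chi$ on $\bM/p$ which commute with $\varphi$. Put $u=\chi(e_0)$ and $y_l=\chi(e'_l)$. These forms are the solutions of the following \'etale system over $E$:
\begin{equation}\label{system}
\sum_{j=0}^gc_ju^{p^{g-j}}=\varpi y_0,\qquad y_{l-1}^p=s_lu^{p^l}-c_{g-l}u+\varpi y_l\quad(1\le l<g),\qquad y_{g-1}^p=u .
\end{equation}
Let $\beta$ be the slope of $\eta$ between $a$ and $b$. Since $b-a\ge2$, we have $\beta\le1/(p^2-1)$.

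\begin{lemma}\label{orbits}
Exactly $p^{2g-b}$ solutions of \eqref{system} satisfy $v(u)>\beta$. Every other solution generates an extension of $E$ of degree greater than $p^{2g-r}$.
\end{lemma}

\begin{proof}
Put $\gamma_l=\frac p{p-1}(1-p^{-l})$. Eliminating the $y_l$ over the perfection of $E$ gives a polynomial equation in $u^{1/p^g}$:
\begin{equation}\label{eliminated}
\sum_{j<g}c_ju^{p^{g-j}}+\Big(c_g-\sum_{l=1}^{g-1}\varpi^{\gamma_l}s_l^{1/p^l}\Big)u+\sum_{l=1}^g\varpi^{\gamma_l}(c_{g-l}u)^{1/p^l}=0 .
\end{equation}
The coefficient of $u$ has valuation $\eta_g$. Put $\delta=\min_j(\eta_j+p^{g-j}\beta)$, so that $\delta\le1+\beta$. When $v(u)=\beta$, the $l$-th term of the last sum has valuation
$$\gamma_l+\frac{\eta_{g-l}+\beta}{p^l}\ \ge\ \delta+(1-p^{-l})\Big(\frac p{p-1}-\delta-\beta\Big)\ >\ \delta .$$
Here we used $\eta_{g-l}\ge\delta-p^l\beta$ and $2\beta<1/(p-1)$. So the last sum does not affect the sides of slope $\le\beta$ of the Newton polygon of \eqref{eliminated}. These sides are those of $\eta$, up to the vertex $b$. This proves the first assertion.

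Now take a solution with $\alpha=v(u)\le\beta$. Then $\alpha$ is the slope of $\eta$ between two consecutive vertices $a'<b'\le b$. Let $\lambda$ be the residue field of the extension generated by the solution. It suffices to prove that $[\lambda:\kappa]>p^{2g-r}$. Let $\bar u\in\lambda$ be the residue of $\varpi^{-\alpha}u$.

We first exhibit $p$-th roots in $\lambda$. The last equation of \eqref{system} shows that $\bar u^{1/p}\in\lambda$. For $1\le l<g$, put $m_l=\min(p^l\alpha,\eta_{g-l}+\alpha)$. If $g-l>a'$, convexity gives
$$\eta_{g-l}\ge(p^{g-a'}-p^l)\alpha\ge p^l\alpha,$$
so $m_l=p^l\alpha\le1$. If $g-l\le a'$, then $m_l\le\eta_{a'}+\alpha\le\eta_{b'}\le1$. Moreover, $v(y_l)>0$ if $\alpha>0$, while $v(y_l)\ge0=m_l$ if $\alpha=0$. In all cases $v(\varpi y_l)>m_l$. By \eqref{system}, $\lambda$ therefore contains a $p$-th root of
$$\theta_l=\varepsilon_ls_l\bar u^{p^l}-\varepsilon'_lz_{g-l}\bar u .$$
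Here $\varepsilon_l,\varepsilon'_l\in\{0,1\}$ record which terms have valuation $m_l$. They are not both zero, and $\varepsilon_l=1$ if $g-l>a'$.

Suppose first that $b'<g$ or $\eta_g<1$. Let $J\subset\{a',\dots,b'\}$ be the set of indices whose points lie on the side of slope $\alpha$. Reducing \eqref{eliminated} gives
\begin{equation}\label{residual}
\sum_{j\in J}z_j\,\bar u^{\,p^{g-j}-p^{g-b'}}=0 .
\end{equation}
This equation is monic of degree one in $z_{b'}$, so it is irreducible over $\kappa_0$. Its inseparable degree is $p^{g-b'}$, and its separable degree is $p^{b'-a'}-1$. It also shows that $\kappa_0(\bar u)$ is the field of rational functions in $\bar u$, the $s_l$, and the $z_j$ with $j\ne b'$.

In this list of generators, replace $s_l$ by $\theta_l$ when $\varepsilon_l=1$, and replace $z_{g-l}$ by $\theta_l$ when $\varepsilon_l=0$. In the second case $g-l\le a'<b'$, so $z_{g-l}$ is indeed in the list. The new list has the same length and generates the same field. Adjoining the $p$-th roots of $\bar u,\theta_1,\dots,\theta_{g-1}$ therefore gives a purely inseparable extension of $\kappa_0(\bar u)$ of degree $p^g$. Since $\kappa/\kappa_0$ is separable and algebraic, the inseparable degree of $\lambda/\kappa$ is at least $p^{2g-b'}$.

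If $b'\le a$, this exceeds $p^{2g-r}$. Otherwise $(a',b')=(a,b)$. Then $b>f$, so $z_b$ is one of the indeterminates of $\kappa$ over $k_0$, and \eqref{residual} remains irreducible over $\kappa$. Since $a<r<b$, we get
$$[\lambda:\kappa]\ \ge\ p^{2g-b}(p^{b-a}-1)\ >\ p^{2g-a-1}\ \ge\ p^{2g-r}.$$

Suppose finally that $b'=g$ and $\eta_g=1$. Then \eqref{residual} holds with $z_g-s_1^{1/p}$ in place of $z_g$. Here $(a',b')=(a,b)$, so $\alpha>0$ and $g-1>a'$. This gives $p\alpha<\eta_{g-1}+\alpha$, so $\theta_1=s_1\bar u^p$. Hence $\lambda$ contains $\kappa(s_1^{1/p})$, which has degree $p$ over $\kappa$. We repeat the argument over this field, with the indeterminate $z_g-s_1^{1/p}$ and without $\theta_1$. The resulting bound is the same.
\end{proof}

We can now prove Theorem~\ref{main}(ii). Let $x$ be the point given by Lemma~\ref{algebraic}, and suppose that $G_x[p]$ has a $K$-rational subgroup of order $p^r$. Its annihilator is a Galois-stable set of $p^{2g-r}$ solutions of \eqref{system}. Since $r<b$, Lemma~\ref{orbits} shows that one of them satisfies $v(u)\le\beta$. The Galois orbit of that solution has more than $p^{2g-r}$ elements, a contradiction. \qed

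\end{document}
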